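\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\C}{\mathscr C}
\newcommand{\K}{\mathscr K}
\newcommand{\Mul}{\mathscr M}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title[Sums of projections and an index obstruction]{Sums of projections in non-simple purely infinite $C^*$-algebras and their multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fillmore's problem on sums of projections in purely infinite $C^*$-algebras that need not be simple. The answer involves an obstruction that is absent in the simple case: the class of $e^{2\pi i a}$ in the $K_1$-group of the ideal generated by $(a-1)_+$.

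For algebras with finitely many ideals we characterize the finite sums of projections and, in the $\sigma$-unital case, the multipliers that are strict sums of projections. This also determines the finite sums of projections in the multiplier algebra of a $\sigma$-unital purely infinite simple $C^*$-algebra, including those of essential norm one. For all purely infinite algebras with the ideal property we characterize the limits of sums of boundedly many projections. An example shows that in this generality no spectral or $K$-theoretic condition can describe the exact sums.
\end{abstract}

\maketitle

\section{\bf Introduction and the main results}

Fillmore \cite{Fi} asked which positive operators are sums of projections. For a matrix $a$ his answer has two parts: the inequality $\operatorname{tr}a\ge\operatorname{rank}a$, and the integrality of $\operatorname{tr}a$. The second condition can be written as $\det e^{2\pi i a}=1$.

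Frame theory led to the same question for infinite sums. Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFK} showed that a positive operator of essential norm greater than $1$ is a strong sum of projections. Strong sums in von Neumann factors were then characterized in \cite{KNZstrong,CFY}, and finite sums were studied in \cite{HKNZ,CW}.

For $C^*$-algebras the question is posed in \cite[Question 1.3]{KNZsurvey}. Kaftal, Ng and Zhang obtained three results for a $\sigma$-unital purely infinite \emph{simple} algebra $\A$. They characterized the multipliers outside $\A$ that are strict sums of projections of $\A$ \cite{KNZ}. They proved that positive multipliers of essential norm greater than $1$ are finite sums of projections \cite{KNZpams}. When $K_0(\A)$ is a torsion group, they proved the same for positive elements of $\A$ of norm greater than $1$ \cite{KNZtorsion}. The conditions on the element in these results involve only norms, and nothing in them corresponds to Fillmore's integrality condition.

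Once there are ideals, the integrality condition returns as an index. For $a\in\A^+$, let $J_a$ be the closed ideal generated by $(a-1)_+$; we call it the \emph{excess ideal} of $a$. If $a+J_a$ is a projection, then $e^{2\pi ia}\in 1+J_a$, and we put
$$\ind(a):=[e^{2\pi ia}]\in K_1(J_a).$$
For a $*$-homomorphism $\pi$ on $\A$ put
$$\eps_\pi(a):=\|\pi((a-1)_+)\|,\qquad \delta_\pi(a):=\sup\{1-t: t\in\spec\pi(a),\ 0<t\le1\},$$
where $\sup\emptyset=0$. We call $a$ \emph{balanced} if there is $C\ge1$ such that, for every irreducible representation $\pi$,
\begin{equation}\label{e:bal}
\delta_\pi(a)\le C\eps_\pi(a),\qquad\text{and}\qquad \eps_\pi(a)\le C\delta_\pi(a)\ \text{ if }\ \eps_\pi(a)<1/C .
\end{equation}
If $a$ is balanced, then $a+J_a$ is a projection, so $\ind(a)$ is defined.

Write $\Sigma_n$ for the set of sums of $n$ projections of $\A$, with zero terms allowed. Pure infiniteness is meant in the sense of \cite{KR1}. An ideal is \emph{compact} if its primitive spectrum is compact. An algebra has the \emph{ideal property} if each of its ideals is generated by projections, as happens in real rank zero.

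\begin{thm}\label{T:finite}
Let $\A$ be a purely infinite $C^*$-algebra and let $a\in\A^+$.
\begin{itemize}
\item[(i)] Suppose that $J_a$ is compact, which is automatic if $\A$ has finitely many ideals. Then $a$ is a finite sum of projections if and only if $a+J_a$ is a projection and $\ind(a)=0$.
\item[(ii)] Suppose that $\A$ has the ideal property. Then $a$ lies in the norm closure of $\Sigma_n$ for some $n$ if and only if $a$ is balanced and $\ind(a)=0$.
\end{itemize}
\end{thm}

Next suppose that $\A$ has finitely many ideals, and let $T\in\Mul(\A)^+$. For an ideal $I$ of $\A$, let $T_I$ be the image of $T$ in $\Mul(\A/I)$, and let $\|T_I\|_{ess}$ be its distance from $\A/I$. Let $J_T$ be the smallest ideal $I$ with $\|T_I\|\le 1$, and let $K_T$ be the smallest ideal $I$ with $T_I\in\A/I$. Both exist, since each of the two conditions passes to finite intersections. Finite sums count as strict sums.

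\begin{thm}\label{T:strict}
Let $\A$ be a $\sigma$-unital purely infinite $C^*$-algebra with finitely many ideals. Let $T\in\Mul(\A)^+$, and put $J=J_T$ and $K=K_T$. Then $T$ is a strictly convergent sum of projections of $\A$ if and only if all of the following hold:
\begin{itemize}
\item[(a)] $T_J$ is a projection;
\item[(b)] $\|T_I\|_{ess}\ge1$ for every ideal $I$ that does not contain $K$;
\item[(c)] the exponential map $K_0(\A/(J+K))\to K_1(J+K)$ sends $[T_{J+K}]$ to zero.
\end{itemize}
\end{thm}

For simple $\A$ condition (c) always holds, and we recover \cite[Theorem 1.1]{KNZ}. Even then the index matters for finite sums, because $\Mul(\A)$ is not simple. The next result adds the case of essential norm one to \cite{KNZpams}.

\begin{cor}\label{C:mult}
Let $\A$ be $\sigma$-unital, non-unital, purely infinite and simple. An element $T\in\Mul(\A)^+$ is a finite sum of projections of $\Mul(\A)$ if and only if one of the following holds:
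\begin{itemize}
\item[(i)] $T$ is a projection;
\item[(ii)] $\|T\|_{ess}>1$;
\item[(iii)] $\|T\|>1$, $T+\A$ is a projection, and $[e^{2\pi iT}]=0$ in $K_1(\A)$.
\end{itemize}
Every element of $K_1(\A)$ equals $[e^{2\pi iT}]$ for some $T\ge0$ with $\|T\|>1$ such that $T+\A$ is a nonzero projection.
\end{cor}

Theorem \ref{T:finite}(ii) is a statement about limits. In general the closure cannot be removed (Example \ref{E:wild}), and neither can the ideal property (Example \ref{E:interval}). Strict sums are characterized here only for algebras with finitely many ideals, and stably finite algebras are not treated.

Section 2 proves an exact decomposition theorem that holds in every $C^*$-algebra. It rests on a contraction mapping argument and uses neither finite spectra nor $K$-theory. Section 3 establishes the necessary conditions and proves Theorem \ref{T:finite}(i) and Corollary \ref{C:mult}. Section 4 proves a paving theorem and deduces Theorem \ref{T:finite}(ii). Section 5 deals with strict sums.

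Some of the ideas come from earlier work. Gram matrices and roots of unity are standard tools in this subject. The necessary conditions of Lemma \ref{L:gram} are close to those found for von Neumann algebras in \cite{HKNZ}. Moving a little of the excess towards infinity, as we do in Section 5, is the idea of \cite[Lemma 4.4]{KNZ}. The role of the exponential map in lifting projections in purely infinite algebras is studied in \cite{PR}.

\section{\bf Elements that dominate a properly infinite projection}

In this section $\A$ is an arbitrary $C^*$-algebra. Ideals are always closed and two-sided.

\begin{lem}\label{L:embed}
Let $q$ be a properly infinite projection and let $b\ge0$ belong to the ideal generated by $q$. Then $b=xx^*$ for some $x\in\A q$.
\end{lem}

\begin{proof}
For each $\eta>0$, the element $(b-\eta)_+$ is a finite sum of elements $yqy^*$ \cite[Proposition 2.7]{KR1}. Apply this again to $b-(b-\eta)_+$, and continue with $\eta\to0$. This gives a norm convergent series $b=\sum_j y_jqy_j^*$. Choose partial isometries $s_j\in q\A q$ with $s_i^*s_j=\delta_{ij}q$. Then $x=\sum_jy_js_j^*$ converges in norm, and $xx^*=b$.
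\end{proof}

\begin{lem}\label{L:fourier}
Let $q$ be a projection and let $x_0,\dots,x_m\in\A q$. Suppose that $x_i^*x_j=0$ for $i\ne j$ and that $\sum_i x_i^*x_i=(m+1)q$. Then $\sum_ix_ix_i^*$ is a sum of $m+1$ projections equivalent to $q$.
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi i/(m+1)}$ and $v_\nu=(m+1)^{-1/2}\sum_l\omega^{l\nu}x_l$ for $0\le \nu\le m$. Then $v_\nu^*v_\nu=q$ and $\sum_\nu v_\nu v_\nu^*=\sum_l x_lx_l^*$.
\end{proof}

In the next proof, a multiple of a projection absorbs $c$ and leaves a remainder. A second projection absorbs that remainder and leaves one of its own, which is handed back to the first. A fixed point closes the loop.

\begin{lem}\label{L:clean}
Let $q$ be a properly infinite projection and let $\mu>1$. Let $c\ge0$ belong to the ideal generated by $q$, with $cq=0$. Then $c+\mu q$ is a finite sum of projections equivalent to $q$.
\end{lem}

\begin{proof}
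Choose orthogonal projections $q_1,q_2\le q$ equivalent to $q$. After adding $\mu(q-q_1-q_2)$ to $c$, we have to decompose $c+\mu(q_1+q_2)$, where $cq_1=cq_2=0$. Fix an integer $m\ge\max\{\|c\|,\mu,(\mu-1)^{-1}\}$; note that $m\ge2$. For $i=1,2$ choose $u_{i,1},\dots,u_{i,m}\in q_i\A q$ with $u_{i,l}^*u_{i,l'}=\delta_{ll'}q$.

Let $Z=\{z\in\A:0\le z\le mq\}$. For $z\in Z$ put
$$w(z)=\Big(\mu-1-\frac1m\Big)q+\frac zm,\qquad
W_i(z)=\sum_{l}u_{i,l}w(z)u_{i,l}^*+\mu\Big(q_i-\sum_lu_{i,l}u_{i,l}^*\Big).$$
Then $0\le w(z)\le\mu q$ and $0\le W_i(z)\le\mu q_i$. Each $W_i$ is Lipschitz with constant $1/m$. We claim that
\begin{equation}\label{e:absorb}
x\in\A q,\ \ q_ix=0,\ \ x^*x=z\in Z\quad\Longrightarrow\quad xx^*+\mu q_i-W_i(z)\in\Sigma_{m+1},
\end{equation}
with summands equivalent to $q$. Indeed, $z+m(\mu q-w(z))=(m+1)q$. So Lemma \ref{L:fourier} applies to $x_0=x$ and $x_l=u_{i,l}(\mu q-w(z))^{1/2}$, $1\le l\le m$.

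By Lemma \ref{L:embed}, $c=yy^*$ with $y\in\A q_1$. The map $z\mapsto y^*y+W_2(W_1(z))$ sends $Z$ into $Z$, because its two terms lie in the orthogonal corners $q_1\A q_1$ and $q_2\A q_2$. It is a strict contraction, so it has a fixed point $z_1$. Put $z_2=W_1(z_1)$ and
$$x_1=y+W_2(z_2)^{1/2},\qquad x_2=W_1(z_1)^{1/2}.$$
Since $q_1y=q_2y=yq_2=0$, we have $q_ix_i=0$ and $x_i^*x_i=z_i$ for $i=1,2$, and also $x_1x_1^*=c+W_2(z_2)$. By \eqref{e:absorb}, both
$$c+W_2(z_2)+\mu q_1-W_1(z_1)\qquad\text{and}\qquad W_1(z_1)+\mu q_2-W_2(z_2)$$
are sums of projections equivalent to $q$. They add up to $c+\mu(q_1+q_2)$.
\end{proof}

\begin{thm}\label{T:dominate}
Let $p$ be a properly infinite projection in a $C^*$-algebra, and let $a$ belong to the ideal generated by $p$. If $a\ge\lambda p$ for some $\lambda>1$, then $a$ is a finite sum of projections equivalent to $p$.
\end{thm}

\begin{proof}
Fix $\mu\in(1,\lambda)$ and an integer $L\ge\|a\|/(\lambda-\mu)$. Choose $3L$ orthogonal subprojections of $p$, each equivalent to $p$. Let $e$ be their sum and put $b=(a-\lambda e)/L$. Then $b\ge0$ and $\|b\|\le\lambda-\mu$. The element $a$ is a sum of $L$ elements of the form $b+\lambda(q_1+q_2+q_3)$, where the $q_i$ are orthogonal and equivalent to $p$. It is enough to decompose one of these.

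Put $d=q_1-q_2$, $\alpha=(1+d)b^{1/2}$ and $\beta=(1-d)b^{1/2}$. Then $q_2\alpha=0=q_1\beta$ and $\frac12(\alpha\alpha^*+\beta\beta^*)=b+dbd$. The element $c=(\lambda-\mu)(q_1+q_2)-dbd$ is positive and orthogonal to $q_3$. We have
$$b+\lambda(q_1+q_2+q_3)=\big(\tfrac12\alpha\alpha^*+\mu q_2\big)+\big(\tfrac12\beta\beta^*+\mu q_1\big)+(c+\lambda q_3),$$
and Lemma \ref{L:clean} applies to each of the three terms.
\end{proof}

In particular, the essential norm criterion of \cite{DFK} and \cite{KNZpams} has a version for every stable algebra.

\begin{cor}
Let $\A$ be a stable $C^*$-algebra and let $T\in\Mul(\A)^+$. Suppose that $X^*(T-1)_+X=1$ for some $X\in\Mul(\A)$. Then $T$ is a finite sum of projections equivalent to $1$. If $\A$ has an increasing sequential approximate unit of projections, then $T$ is also a strict sum of projections of $\A$.
\end{cor}

\begin{proof}
For $\lambda>1$ close to $1$, the element $Y=(T-\lambda)_+^{1/2}X$ has $Y^*Y$ invertible. Thus $V=Y(Y^*Y)^{-1/2}$ is an isometry, and $T\ge\lambda VV^*$. Theorem \ref{T:dominate} gives isometries $V_1,\dots,V_n$ with $T=\sum_iV_iV_i^*$. If $1=\sum_ke_k$ strictly, with projections $e_k\in\A$, then $T=\sum_k\sum_iV_ie_kV_i^*$ strictly.
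\end{proof}

We shall also need to lift a projection while keeping it below a given element.

\begin{lem}\label{L:lift}
Let $J$ be the ideal generated by a projection $q$ that is properly infinite or zero, and let $\lambda>1$. Let $c$ be a positive contraction with $cq=0$, and let $Q\in\A$ be a projection. Suppose that $c+J$ is a projection equivalent to $Q+J$. Then there is a projection $P\sim Q$ with $P-c\in J$ and $P\le c+\lambda q$.
\end{lem}

\begin{proof}
Choose a contraction $z=zQ$ with $z^*z-Q\in J$ and $zz^*-c\in J$. Take an integer $N$ with $2N\lambda\ge2N+1$, and put $y=c^Nz$. The element $d=Q-y^*cy$ is positive and lies in $J$. By Lemma \ref{L:embed}, $d=x^*x$ for some $x\in q\A$. Put
$$v=c^{1/2}y+x=(c+\lambda q)^{1/2}g,\qquad\text{where } g=y+\lambda^{-1/2}x.$$
Then $v^*v=Q$ and $v-z\in J$. The function $t^{2N}(1-t/\lambda)$ increases on $[0,1]$, so
$$g^*g=\lambda^{-1}Q+z^*c^{2N}(1-c/\lambda)z\le Q .$$
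Hence $P=vv^*$ has the required properties.
\end{proof}

\section{\bf The case of a compact excess ideal}

We begin with the necessary conditions, which hold in any $C^*$-algebra. Note that $\ind(a)$ is, up to sign, the image of $[a+J_a]$ under the exponential map $K_0(\A/J_a)\to K_1(J_a)$. So it vanishes exactly when this class lifts to $K_0(\A)$.

\begin{lem}\label{L:gram}
Let $a=p_1+\dots+p_n$ be a sum of projections, with $n\ge2$. Put $X=(p_1,\dots,p_n)$, $P=\diag(p_1,\dots,p_n)$ and $G=X^*X\in PM_n(\A)P$. Let $\pi$ be a $*$-homomorphism on $\A$.
\begin{itemize}
\item[(i)] $\delta_\pi(a)\le(n-1)\eps_\pi(a)$.
\item[(ii)] If $\eps_\pi(a)<1/(n-1)$, then $\pi(G)$ is invertible in its corner.
\item[(iii)] If $\pi(G)$ is invertible in its corner, then $\eps_\pi(a)\le(n-1)\delta_\pi(a)$, and the range projection of $\pi(a)$ is equivalent to $\pi(P)$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix $Y=G-P$ has zero diagonal. Put $\omega=e^{2\pi i/n}$ and $U=\diag(\omega,\dots,\omega^n)$. Then $Y=-\sum_{j=1}^{n-1}U^jYU^{-j}$, and hence
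\begin{equation}\label{e:pm}
\|\pi(Y_\pm)\|\le(n-1)\|\pi(Y_\mp)\| .
\end{equation}
The nonzero spectra of $\pi(G)$ and $\pi(a)=\pi(XX^*)$ agree. Thus $\|\pi(Y_+)\|=\eps_\pi(a)$ and $\|\pi(Y_-)\|\ge\delta_\pi(a)$, with equality if $\pi(G)$ is invertible. Moreover $\pi(G)$ is invertible if $\|\pi(Y_-)\|<1$. All the assertions now follow; the equivalence in (iii) is implemented by $\pi(X)\pi(G)^{-1/2}$.
\end{proof}

\begin{prop}\label{P:nec}
If $a$ lies in the norm closure of $\Sigma_n$, then $a$ is balanced and $\ind(a)=0$.
\end{prop}

\begin{proof}
We may take $n\ge2$. The constant sequence $a$ is a sum of $n$ projections in $\A_\infty=\ell^\infty(\A)/c_0(\A)$. A representation $\pi$ induces a $*$-homomorphism $\A_\infty\to\pi(\A)_\infty$, and the image of $a$ has the same spectrum as $\pi(a)$. So Lemma \ref{L:gram} gives \eqref{e:bal} with $C=n$.

Let $\rho:\A\to\A/J_a$ be the quotient map; then $\rho(a)$ is a projection. Choose $b=p_1+\dots+p_n$ with $\eta:=\|a-b\|<1/n$, so that $\eps_\rho(b)\le\eta$. By Lemma \ref{L:gram}, the range projection $r$ of $\rho(b)$ satisfies $\|r-\rho(b)\|\le(n-1)\eta$ and $[r]=\sum_i[\rho(p_i)]$. Since $\|r-\rho(a)\|<1$, the class $[\rho(a)]=[r]$ lifts to $K_0(\A)$.
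\end{proof}

For the converse we use the following known facts about a purely infinite algebra $\A$.

\begin{itemize}
\item[(P1)] Its quotients and hereditary subalgebras are purely infinite, and its nonzero projections are properly infinite \cite{KR1}. A projection in the ideal generated by a hereditary subalgebra is equivalent to a projection in that subalgebra \cite[Lemma 2.9]{PR}.
\item[(P2)] Every compact ideal is generated by one projection \cite[Proposition 2.7]{PR}. Separability is used there only to generate the ideal by one positive element, and compactness already gives that.
\item[(P3)] If $\A$ has a full projection, then every element of $K_0(\A)$ is the class of a full projection, and full projections with the same class are equivalent (\cite{Cu}; see \cite[Proposition 4.1.4]{Ro}).
\item[(P4)] If $\A$ is $\sigma$-unital and has no nonzero unital quotient, then it is stable \cite[Theorem 4.24]{KR1}.
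\end{itemize}

\begin{lem}\label{L:Q}
Let $N\subset I$ be ideals of a purely infinite algebra, with $I$ compact. Let $r$ be a full projection of $I/N$ whose class is sent to zero in $K_1(N)$ by the exponential map. Then $I$ has a full projection $Q$ with $Q+N\sim r$.
\end{lem}

\begin{proof}
By exactness, $[r]$ lifts to $K_0(I)$. By (P2) and (P3), the lift is the class of a full projection $Q\in I$. Now apply (P3) in $I/N$.
\end{proof}

Suppose that $a+J_a$ is a projection and $\ind(a)=0$. Every irreducible representation that does not kill $a$ then has $\|\pi(a)\|\ge1$. So the ideal $I$ generated by $a$ is also generated by $(a-\frac12)_+$, and is therefore compact. Lemma \ref{L:Q} gives
\begin{equation}\label{e:Q}
\text{a projection $Q$ that generates $I$, with } Q+J_a\sim a+J_a .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{T:finite}(i)}]
Necessity follows from Proposition \ref{P:nec}. For sufficiency we may assume that $J=J_a\neq0$. By compactness, $J$ is generated by $(a-\lambda)_+$ for some $\lambda>1$. By (P1) and (P2), the hereditary subalgebra generated by $(a-\lambda)_+$ contains orthogonal projections $q,q'$, each of which generates $J$.

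Let $f$ be the continuous function with $f(t)=t$ on $[0,1]$, linear on $[1,\lambda]$, and zero on $[\lambda,\infty)$. Put $c=f(a)$. Then
$$c-a\in J,\qquad cq=0,\qquad a\ge c+\lambda(q+q').$$
By \eqref{e:Q} and Lemma \ref{L:lift}, there is a projection $P\le c+\lambda q$ with $a-P\in J$. Since $a-P\ge\lambda q'$, Theorem \ref{T:dominate} shows that $a-P$ is a finite sum of projections.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:mult}}]
The algebra $\A$ is stable, and its corona algebra is purely infinite and simple \cite{Zh1,Zh2}. Pure infiniteness passes to extensions \cite[Theorem 4.19]{KR1}. So $\Mul(\A)$ is purely infinite, and its ideals are $0$, $\A$ and $\Mul(\A)$. The excess ideal of $T$ in $\Mul(\A)$ is $0$ if $\|T\|\le1$, it is $\Mul(\A)$ if $\|T\|_{ess}>1$, and it is $\A$ otherwise. In the first two cases the index is zero whenever it is defined. Now apply Theorem \ref{T:finite}(i).

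Since $\A$ is stable, the exponential map $K_0(\Mul(\A)/\A)\to K_1(\A)$ is an isomorphism. By (P3), every class in its domain is represented by a nonzero projection. Lift this projection to a positive multiplier, and add a positive element of $\A$ of norm $2$.
\end{proof}

\section{\bf The case of a general excess ideal}

If $J_a$ is not compact, then $\eps_\pi(a)$ takes arbitrarily small positive values. The number of projections produced by Theorem \ref{T:dominate} grows as $\lambda\downarrow1$, so we need a construction that works at all scales at once.

Recall from \cite[Section 5]{KR2} that $\B$ is \emph{strongly purely infinite} if and only if the following holds. For every positive matrix $(b_{ij})\in M_r(\B)$ and every $\eta>0$, there are $d_1,\dots,d_r\in\B$ with
\begin{equation}\label{e:spi}
\|d_i^*b_{ij}d_j-\delta_{ij}b_{ii}\|<\eta\qquad\text{for all }i,j .
\end{equation}
This property passes to hereditary subalgebras. Purely infinite algebras with the ideal property have it \cite[Proposition 2.14]{PR}. According to the recent preprint \cite{OA}, so do all purely infinite algebras, but we shall not use this.

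\begin{thm}\label{T:pave}
Let $\B$ be unital and strongly purely infinite, let $k=k^*\in\B$, and let $C\ge1$. Suppose that
\begin{equation}\label{e:kbal}
\|\pi(k_\pm)\|\le C\|\pi(k_\mp)\|\qquad\text{for every irreducible representation }\pi .
\end{equation}
Put $n=3\lceil2C\rceil+4$. Then for every $\eta>0$ there are orthogonal projections $e_1,\dots,e_n\in\B$ with sum $1$ such that $\|e_ike_i\|<\eta$ for all $i$.
\end{thm}

Conversely, if $n$ such projections exist for every $\eta$, then the argument for \eqref{e:pm} gives \eqref{e:kbal} with $C=n-1$. So the bound is sharp up to an absolute factor.

We keep the hypotheses of the theorem in the next three lemmas. The first is a special case of \cite[Theorem 7.21]{KR2}, and we include a direct proof.

\begin{lem}\label{L:onestep}
Given $x_1,\dots,x_r\in\B$ and $\eta>0$, there is $v\in\B$ with
$$\Big\|v^*k^jv-\sum_ix_i^*k^jx_i\Big\|<\eta\qquad(j=0,1,2).$$
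\end{lem}

\begin{proof}
Fix $h>0$. Choose finitely many continuous functions $\varphi_l\ge0$ on $\mathbb R$, with $\varphi_l$ supported in $[(l-1)h,(l+1)h]$ and $\sum_l\varphi_l^2=1$ on $\spec k$. Put $x_{il}=\varphi_l(k)x_i$ and $b_l=\sum_ix_{il}^*x_{il}$.

Apply \eqref{e:spi} to the matrix $(x_{il}^*x_{i'l'})$, and put $y_l=\sum_ix_{il}d_{il}\in\varphi_l(k)\B$. With $h$ fixed, we can make $y_l^*y_{l'}$ as close to $\delta_{ll'}b_l$ as we wish. Let $v=\sum_ly_l$. We may assume that $\|v\|^2$ and $\|\sum_l y_l^*y_l\|$ are at most $M:=\|\sum_i x_i^*x_i\|+1$.

Let $g(t)=t^j$, and let $\omega_h$ be the modulus of continuity of $g$ at scale $h$ on $[-\|k\|-h,\|k\|+h]$. The elements $(g(k)-g(lh))y_l$ with $l$ of a fixed parity have orthogonal ranges. Therefore
$$\Big\|g(k)v-\sum_lg(lh)y_l\Big\|\le2\omega_h\sqrt M .$$
The element $v^*\sum_lg(lh)y_l$ is as close as we wish to $\sum_lg(lh)b_l$. The latter is within $\omega_hM$ of $\sum_ix_i^*g(k)x_i$. It remains to take $h$ small.
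\end{proof}

\begin{lem}\label{L:cone}
The pair $(1,-k/C)$ lies in the norm closure of the convex cone
$$\C=\Big\{\Big(\sum_ix_i^*x_i,\ \sum_ix_i^*kx_i\Big): r\ge1,\ x_1,\dots,x_r\in\B\Big\}.$$
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that the pair lies in the weak$^*$ closure $\C'$ of $\C$ in $\B^{**}\oplus\B^{**}$. By Kaplansky's density theorem, $\C'$ contains $(x^*x,x^*kx)$ for all $x\in\B^{**}$. It follows that $\C'$ is invariant under $(b,c)\mapsto(x^*bx,x^*cx)$ for such $x$.

For $t\ge0$, let $z_t^\pm$ be the central support in $\B^{**}$ of $\chi_{(t,\infty)}(\pm k)$. This is the unit of the weak closure of the ideal generated by $(\pm k-t)_+$. So \eqref{e:kbal} gives $z_{Ct}^\pm\le z_t^\mp$. The central elements $\alpha_\pm=\int_0^\infty z_t^\pm\,dt$ therefore satisfy $k_\pm\le\alpha_\pm\le C\alpha_\mp$. Consequently
\begin{equation}\label{e:between}
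-\alpha_-\le-k/C\le\alpha_+ .
\end{equation}

We claim that $(1,\alpha_+)\in\C'$. For $h>0$ consider the projection
$$e=(1-z_0^+)+\sum_{j\ge0}\big(z^+_{jh}-z^+_{(j+1)h}\big)\chi_{(jh,\infty)}(k).$$
It commutes with $k$ and has central support $1$. Both $k$ and $\alpha_+$ vanish on $1-z_0^+=1-z_0^-$, and on the $j$th summand both lie between $jh$ and $(j+1)h$. Thus $\|(k-\alpha_+)e\|\le h$. Choose a family of partial isometries $x_i\in\B^{**}$ with $x_ix_i^*\le e$ and $\sum_ix_i^*x_i=1$. Then $(1,\sum_ix_i^*kx_i)\in\C'$, and its second entry is within $h$ of $\alpha_+$. This proves the claim. In the same way, $(1,-\alpha_-)\in\C'$.

By \eqref{e:between}, the abelian von Neumann algebra generated by $k$ and the centre contains an element $0\le\theta\le1$ with $-k/C=\theta\alpha_+-(1-\theta)\alpha_-$. Conjugate the two pairs by $\theta^{1/2}$ and $(1-\theta)^{1/2}$, respectively, and add.
\end{proof}

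\begin{lem}\label{L:isom}
The algebra $\B_\infty=\ell^\infty(\B)/c_0(\B)$ contains isometries $s_1,s_2,\dots$ that have orthogonal ranges and commute with $k$. For every $\gamma\in[-1/C,1]$, it contains an isometry $w_\gamma$ with $w_\gamma^*kw_\gamma=\gamma k$.
\end{lem}

\begin{proof}
Let $t_1,t_2\in\B$ be isometries with orthogonal ranges. Lemma \ref{L:onestep}, applied to $x_i=t_i^*$, gives $v\in\B_\infty$ with $v^*k^jv=\sum_it_ik^jt_i^*$ for $j=0,1,2$. The elements $\sigma_i=vt_i$ satisfy $\sigma_i^*k^j\sigma_l=\delta_{il}k^j$. So they are isometries with orthogonal ranges, and $(k\sigma_i-\sigma_ik)^*(k\sigma_i-\sigma_ik)=0$. Take $s_j=\sigma_2^{\,j}\sigma_1$.

Lemmas \ref{L:onestep} and \ref{L:cone} give an isometry $w\in\B_\infty$ with $w^*kw=-k/C$. If $\gamma=\theta-(1-\theta)/C$ with $\theta\in[0,1]$, put $w_\gamma=\theta^{1/2}s_1+(1-\theta)^{1/2}s_2w$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:pave}}]
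We work in $\B_\infty$. The plan is to set aside corners on which $k$ compresses to $k,k/2,k/4,\dots$. Each corner is used to cancel what is left over from the previous one, so the leftover decays geometrically.

Put $N=\lceil2C\rceil$, $\gamma_0=1$, and $\gamma_j=2^{1-j}$ for $j\ge1$. Choose $m\ge2$ with $\gamma_m\|k\|<\eta$. Let $v_0=1$, $v_1=s_1$, and $v_j=s_jw_{\gamma_j}$ for $2\le j\le m$. For $i,j\ge1$ we have
\begin{equation}\label{e:v}
v_i^*v_j=\delta_{ij},\qquad v_i^*kv_j=\delta_{ij}\gamma_jk .
\end{equation}
The numbers $\beta_j=-\gamma_{j-1}/(N\gamma_j)$ lie in $[-1/C,0]$. Put $f_0=1-\sum_{j=1}^mv_jv_j^*$. For $j=1,\dots,m$ define successively
$$r_{j,l}=s_lw_{\beta_j}f_{j-1}\quad(1\le l\le N),\qquad f_j=1-\sum_{l=1}^Nr_{j,l}r_{j,l}^*,$$
$$u_{j,0}=v_{j-1}f_{j-1},\qquad u_{j,l}=v_jr_{j,l}\quad(1\le l\le N).$$
Each $f_j$ is a projection, and each $u_{j,l}$ is a partial isometry with initial projection $f_{j-1}$. The range projections of all the $u_{j,l}$, together with $e_*=v_mf_mv_m^*$, are orthogonal and add up to $1$.

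For fixed $j$ we have $u_{j,l}^*ku_{j,l'}=0$ whenever $l\ne l'$. For $l,l'\ge1$ this holds because the $s_l$ commute with $k$. If one of the indices is $0$, it follows from \eqref{e:v} when $j\ge2$, and from $f_0kv_1=f_0v_1k=0$ when $j=1$. Moreover,
$$\sum_{l=0}^Nu_{j,l}^*ku_{j,l}=(\gamma_{j-1}+N\gamma_j\beta_j)f_{j-1}kf_{j-1}=0 .$$
Let $\omega=e^{2\pi i/(N+1)}$. For $0\le\nu\le N$ put
$$t_{j,\nu}=(N+1)^{-1/2}\sum_{l=0}^N\omega^{l\nu}u_{j,l},\qquad e_{j,\nu}=t_{j,\nu}t_{j,\nu}^* .$$
The projections $e_{j,\nu}$ are orthogonal, their sum is $1-e_*$, and $e_{j,\nu}ke_{j,\nu}=0$.

For $j\ge2$ we have $e_{j,\nu}\le v_{j-1}v_{j-1}^*+v_jv_j^*$. So \eqref{e:v} gives $e_{j,\nu}ke_{j',\nu}=0$ when $j,j'\ge2$ and $|j-j'|\ge2$. Thus $k$ compresses to zero on each of the $3(N+1)$ projections
$$e_{1,\nu},\qquad\sum_{j\text{ even}}e_{j,\nu},\qquad\sum_{j\ge3\text{ odd}}e_{j,\nu}\qquad(0\le\nu\le N).$$
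On the remaining projection we have $\|e_*ke_*\|\le\gamma_m\|k\|<\eta$.

Finally, a finite partition of unity by projections in $\B_\infty$ lifts to a sequence of such partitions in $\B$. Any sufficiently late term of that sequence will do.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:finite}(ii)}]
Necessity is Proposition \ref{P:nec}. Conversely, let $a\neq0$ satisfy \eqref{e:bal} and $\ind(a)=0$, and take $Q$ as in \eqref{e:Q}. We shall write $a=xx^*$ with $x=xQ$, in such a way that $x^*x-Q$ satisfies \eqref{e:kbal}.

For $t>0$ let $J_t$ be the ideal generated by $(a-1-t)_+$. These ideals increase as $t\downarrow0$, and their union is dense in $J_a$. For $t<1/(2C)$, the spectrum of $a+J_t$ lies in $\{0\}\cup[1-Ct,1+t]$. So the range projection $r_t$ of $a+J_t$ belongs to $\A/J_t$, and it is within $Ct$ of $a+J_t$.

Choose $z=zQ$ with $z^*z-Q\in J_a$ and $zz^*-a\in J_a$. The norms of these two differences modulo $J_t$ tend to $0$ as $t\downarrow0$. We may therefore fix $t<1/(2C)$ with $Q+J_t\sim r_t$.

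By the ideal property, $J_{t/2}$ is the closure of a directed union of compact ideals. One of them contains $(a-1-t)_+$. So there is a compact ideal $J'$ with $J_t\subset J'\subset J_{t/2}$. By (P1) and (P2), there are orthogonal projections $q_1,q_2\le Q$, each of which generates $J'$.

Choose a contraction $z'=z'(Q-q_1-q_2)$ whose image in $\A/J'$ is a partial isometry from $Q+J'$ onto the range projection of $a+J'$. The positive element $a^{1/2}(1-z'z'^*)a^{1/2}$ lies in $J'$. By Lemma \ref{L:embed}, it equals $yy^*$ for some $y\in\A q_1$. Put $x=a^{1/2}z'+y$. Then
$$xx^*=a,\qquad x=xQ,\qquad xq_2=0 .$$

Let $k=x^*x-Q\in Q\A Q$, and let $\pi$ be an irreducible representation of $\A$ with $\pi(Q)\ne0$. There are two cases.
\begin{itemize}
\item If $\pi(J')=0$, then $\pi(x^*x)$ is invertible in the corner. Hence $\|\pi(k_+)\|=\eps_\pi(a)\le t<1/C$ and $\|\pi(k_-)\|=\delta_\pi(a)$.
\item If $\pi(J')\ne0$, then $\|\pi(k_-)\|=1$, since $\pi(q_2)\ne0$. Also $t/2<\|\pi(k_+)\|\le\|a\|$.
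\end{itemize}
So \eqref{e:kbal} holds in $Q\A Q$ with the constant $\max\{C,2/t,\|a\|\}$.

By Theorem \ref{T:pave}, there is an $n$ with the following property. For each $\eta\in(0,1)$ we can write $Q=e_1+\dots+e_n$, with orthogonal projections satisfying $\|e_ix^*xe_i-e_i\|<\eta$. The nonzero spectrum of $xe_ix^*$ then lies in $(1-\eta,1+\eta)$, so $xe_ix^*$ is within $\eta$ of a projection. Since $a=\sum_ixe_ix^*$, the distance from $a$ to $\Sigma_n$ is at most $n\eta$.
\end{proof}

The next example shows that, for general algebras with the ideal property, the exact sums cannot be described by any invariants of approximate unitary equivalence.

\begin{exa}\label{E:wild}
Let $\A=C(\mathbb N\cup\{\infty\},\Ot)$, a nuclear purely infinite algebra of real rank zero. Let $(e_j)$ be a sequence of nontrivial projections of $\Ot$ that has every nontrivial projection as a limit point. Define
$$a(j)=1+\frac{2e_j-1}{j+1},\qquad a'(j)=1+\frac{2e_1-1}{j+1},\qquad a(\infty)=a'(\infty)=1 .$$
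All nontrivial projections of $\Ot$ are unitarily equivalent, so $a$ and $a'$ are approximately unitarily equivalent. Since $e_1\sim1-e_1$, Lemma \ref{L:fourier} shows that $a'$ is a sum of two projections.

Suppose that $a=p_1+\dots+p_n$. For large $j$, Lemma \ref{L:gram}(ii) shows that $G(j)$ is invertible. Thus $X(j)^*a(j)^{-1}X(j)=P(j)$, which gives $p_i(j)(1-a(j)^{-1})p_i(j)=0$. Now $(j+1)(1-a(j)^{-1})-(2e_j-1)\to0$. Passing to limits along subsequences, we get $p_i(\infty)(2e-1)p_i(\infty)=0$ for every nontrivial projection $e$. This fails when $e$ is a nonzero proper subprojection of $p_i(\infty)$. So $a$ is not a finite sum of projections.
\end{exa}

\begin{exa}\label{E:interval}
Let $\A=C([0,1],\Ot)$, let $e\in\Ot$ be a nontrivial projection, and put
$$a(t)=1+te-\min(t,1-t)(1-e).$$
This element is balanced with $C=2$. Its index is zero, because $J_a=C_0((0,1],\Ot)$ has trivial $K_1$-group.

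Suppose that $b\in\Sigma_n$, with $n\ge2$, and $\eta=\|a-b\|<1/n$. Then $b$ is invertible, so the kernel projection of its Gram matrix $G$ is continuous in $t$. This projection vanishes at $t=0$ by Lemma \ref{L:gram}(ii), and hence it vanishes at $t=1$. Lemma \ref{L:gram}(iii) at $t=1$ now gives $1-\eta\le(n-1)\eta$, a contradiction. So Theorem \ref{T:finite}(ii) fails without the ideal property.
\end{exa}

\section{\bf Strict sums}

In this section $\A$ is $\sigma$-unital and purely infinite, with finitely many ideals. We call $T\in\Mul(\A)^+$ \emph{admissible} if it satisfies (a), (b) and (c) of Theorem \ref{T:strict}. We shall remove finite sums of projections from $T$ one after another, keeping the remainder admissible.

Fix an admissible $T$, and put
$$J=J_T,\qquad K=K_T,\qquad L=J\cap K,\qquad N=J+K .$$
Since there are only finitely many ideals, $J$ is generated by $(T-\lambda)_+\A(T-\lambda)_+$ for some $\lambda>1$. By (P1) and (P2), there is a projection $q\in\A$ that generates $J$ and satisfies $T\ge\lambda q$.

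The first lemma reserves some excess for the remainder.

\begin{lem}\label{L:reserve}
Given $x\in\A$ and $\eta>0$, there is $y\in L$ with $0\le y\le T$, $\|x^*yx\|<\eta$ and $J_y=L$.
\end{lem}

\begin{proof}
If $L=0$, take $y=0$. Otherwise let $q_0\le q$ be a projection that generates $L$. For $\delta\in(0,1)$ put
$$b=q_0+Tq_0T+T^{1/2}xx^*T^{1/2}\in\A,\qquad H=T-\delta^{-1}b .$$
By (b), the element $(H-1+\delta)_+$ has nonzero image in $\Mul(\A/I)$ whenever $K\not\subset I$. So the hereditary subalgebra of $\A$ determined by this element generates an ideal containing $K$.

By (P1), there is $w\in\A$ with $w^*w=q_0$ and $w^*Hw\ge(1-\delta)q_0$. It follows that $w^*Tw\ge(1-\delta)q_0$ and $\|w^*bw\|\le\delta\|T\|$. In particular $q_0w$, $q_0Tw$ and $x^*T^{1/2}w$ tend to zero with $\delta$.

Fix $\theta\in(0,1)$ with $\theta^2\|x\|^2\|T\|<\eta$, and put $z=\theta q_0+(1-\theta^2)^{1/2}w$. As $\delta\to0$ we have
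$$z^*z\to q_0,\qquad z^*Tz\ge\big(1+\theta^2(\lambda-1)-o(1)\big)q_0,$$
and $\limsup\|x^*T^{1/2}z\|^2<\eta$. For small $\delta$, the element $y=\|z\|^{-2}T^{1/2}zz^*T^{1/2}$ therefore lies in $L$ and satisfies $y\le T$ and $\|x^*yx\|<\eta$. It has norm greater than $1$ in every quotient in which $q_0\neq0$. Hence $J_y=L$.
\end{proof}

\begin{lem}\label{L:quot}
Given $x\in\A$ and $\eta>0$, there is a projection $p\le T_J$ in $\A/J$ such that
\begin{itemize}
\item[(i)] the image of $p$ in $\A/N$ is $T_N$;
\item[(ii)] $[p]$ lifts to $K_0(\A)$;
\item[(iii)] $\|\bar x^*(T_J-p)\bar x\|<\eta$, where $\bar x=x+J$.
\end{itemize}
\end{lem}

\begin{proof}
Put $P=T_J$, $r=T_N$, $\D=P(\A/J)P$ and $\D_0=\D\cap(N/J)$. Then $\D/\D_0=r(\A/N)r$.

Let $I$ be the ideal generated by $T\A$. It contains $N$, and $r$ is full in $I/N$. By (c) and Lemma \ref{L:Q}, there is a projection $Q\in I$ with $Q+N\sim r$. Since $\D$ generates $I/J$, the projection $Q+J$ is equivalent to a projection $Q'\in\D$.

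Let $q_1$ be a full projection of $\D_0$. Let $c\in\D$ be a positive contraction that lifts $r$; after compressing by $1-q_1$ we may assume that $cq_1=0$. Lemma \ref{L:lift}, applied in $\D$, gives a projection $p_0\in\D$ that lifts $r$ and is equivalent to $Q'$. Thus $p_0$ satisfies (i) and (ii).

Consider $\D_1=(P-p_0)(\A/J)(P-p_0)\subset\D_0$. Each quotient of $\D_1$ is its image in $\A/I'$ for some ideal $I'\supset J$. If that image is unital, then the image of $P-p_0$ lies in $\A/I'$, and hence so does $T_{I'}$. In that case $I'\supset N$, and the quotient is zero. So $\D_1$ is stable, by (P4).

If $\D_1=0$, take $p=p_0$. Otherwise (P2) and (P3) give a full projection $e\in\D_1$ with $[e]=0$. By Brown's theorem \cite{Br}, $\D_1\cong e\D_1e\otimes\K$. So $\D_1$ has an approximate unit consisting of projections of class zero. Take $p=p_0+p'$, where $p'$ is a sufficiently late member of this approximate unit.
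\end{proof}

\begin{prop}\label{P:step}
Given $x\in\A$ and $\eta>0$, there is a finite sum $S$ of projections of $\A$ such that $S\le T$, $\|x^*(T-S)x\|<2\eta$, and $T-S$ is admissible.
\end{prop}

\begin{proof}
We may assume that $2\eta<\lambda-1$. After replacing $x$ by $(xx^*+q)^{1/2}$, we may also assume that $xx^*\ge q$. Take $y$ and $p$ from the two lemmas, and put $R=T-y\ge0$.

The elements $p\in\A/J$ and $T_K\in\A/K$ have the same image in $\A/N$. So there is $a\in\A^+$ with $a+J=p$ and $a+K=T_K$. The negative part $(R-a)_-$ belongs to $\A$, and it vanishes modulo $J$ and modulo $K$. Hence it lies in $L$, and $0\le a\le R$ holds in $\Mul(\A)/L$. By \cite[Proposition 1.5.10]{Pe}, we can change $a$ by an element of $L$ so that $0\le a\le R$ holds in $\Mul(\A)$.

Put $R_1=R-a$. The element $x^*R_1x$ vanishes modulo $K$ and has norm less than $\eta$ modulo $J$. So it has norm less than $\eta$ modulo $L$. There is therefore a positive contraction $u\in L$ with $\|x^*R_1^{1/2}(1-u)R_1^{1/2}x\|<\eta$. Define
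$$S=a+R_1^{1/2}uR_1^{1/2}\in\A^+ .$$
Then $T-S=y+R_1^{1/2}(1-u)R_1^{1/2}\ge y$, and $\|x^*(T-S)x\|<2\eta$.

Since $xx^*\ge q$, we have $qSq\ge(\lambda-2\eta)q$, where $\lambda-2\eta>1$. Thus $J\subset J_S$, and $S\le T$ gives $J_S=J$. Now $S+J=p$ is a projection whose class lifts to $K_0(\A)$. By Theorem \ref{T:finite}(i), $S$ is a finite sum of projections.

It remains to check that $T'=T-S$ is admissible. Since $S\in\A$, we have $K_{T'}=K$, and (b) persists. The image of $T'$ is the projection $T_J-p$ modulo $J$, and it is zero modulo $K$. So $T'_L$ is a projection, and $J_{T'}\subset L$. On the other hand, $T'\ge y$ gives $J_{T'}\supset J_y=L$. This proves (a). Finally, $J_{T'}+K_{T'}=K$ and $T'_K=0$, so (c) holds.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:strict}}]
Suppose that $T=\sum_kp_k$ strictly, and let $I$ be an ideal. If $\|T_I\|\le1$, then the projections $p_k+I$ are mutually orthogonal, so $T_I$ is a projection. This gives (a).

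If infinitely many $p_k$ lie outside $I$, then $\|T_I\|_{ess}\ge1$, as in \cite[Corollary 3.3]{KNZ}. Indeed, for $b\in\A$ and $p_k\notin I$ we have
$$\|(T-b)_I\|\ge\|p_k(T-b)p_k+I\|\ge1-\|p_kb\|,$$
and $\|p_kb\|\to0$. If only finitely many $p_k$ lie outside $I$, then $T_I$ is the image of a finite sum of the $p_k$, so $K\subset I$. This gives (b). For $I=J+K$ the second alternative must hold, so $[T_I]$ is a finite sum of the classes $[p_k+I]$. It therefore lifts to $K_0(\A)$, which gives (c).

Conversely, let $T$ be admissible, and let $h$ be a strictly positive element of $\A$. Applying Proposition \ref{P:step} repeatedly, we obtain finite sums of projections $S_1,S_2,\dots$ such that each remainder $T_n=T-S_1-\dots-S_n$ is admissible and $\|hT_nh\|<2^{-n}$.

List the projections occurring in $S_1,S_2,\dots$ in order. The remainder after any partial sum that includes $S_1,\dots,S_n$ lies between $0$ and $T_n$. These remainders are bounded and $h$ is strictly positive, so they tend to zero strictly. Hence $T$ is a strict sum of projections of $\A$.
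\end{proof}

\end{document}
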